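\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,latexsym}

\def\CA{{\cal A}}
\def\CC{{\cal C}}
\def\cl{\mathrm{cl}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{remark}{\par\smallskip\noindent\textbf{Remark.}\ }{\par\smallskip}
\newenvironment{Def}{\par\smallskip\noindent\textbf{Definition.}\ }{\par\smallskip}
\newenvironment{proof}[1][{}]{\par\smallskip\noindent\textit{Proof #1: }\ }{\hfill$\Box$\par\smallskip}

\begin{document}

\begin{center}
{\Large\bf Power sums of the Murphy operators\\[1mm] by switching crossings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 5mm

\begin{abstract}
Morton showed that a loop around $n$ parallel strings, decorated by the power sum $P_m$ from the Homfly skein of the annulus, represents the $m$th power sum of the Murphy operators in the Hecke algebra $H_n$, up to explicit scalars. I give a short proof of this theorem. It combines the fact that a symmetriser absorbs crossings with a single switching and smoothing calculation. The mirror map, the coset factorisation of the symmetriser and the auxiliary skein algebra of the original proof all drop out.
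\end{abstract}

\section*{Introduction.}

The sums of transpositions $(1\,j)+\cdots+(j-1\;j)$, studied by Jucys \cite{Jucys} and Murphy \cite{Murphy}, were carried over to the Hecke algebra $H_n$ by Dipper and James \cite{Dipper}. After rescaling and adding the identity they become, as Ram \cite{Ram} observed, the commuting braids $T(j)$ in which string $j$ goes once around the strings to its left. Symmetric polynomials in these braids are central in $H_n$.

Topology supplies central elements too. Surround $n$ parallel strings by a loop, and decorate the loop with an element $X$ of the Homfly skein $\CC$ of the annulus. The result is a central element $\psi_n(X)$. The main theorem of Morton's paper \cite{Morton} matches the two constructions, by showing that one element $P_m\in\CC$ yields $\sum_j T(j)^m$ for every $n$ at once. The skein relation behind it was later used by Morton and Samuelson \cite{Torus} to present the skein algebra of the torus.

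The element $P_m$ is defined from the closures of the symmetrisers $h_k\in H_k$. Morton's proof takes place in a further skein $\CA$, of the annulus with two boundary points, which he first shows to be commutative. A coset factorisation of $h_k$ gives one equation in $\CA$, involving an auxiliary power series. A second equation comes from the mirror map, once $h_k$ has been shown to be mirror invariant. The auxiliary series is then eliminated, and the outcome is transferred to $H_n$.

The other treatments known to me build on this argument. It is reused in \cite{Power}, and its two equations are the starting point of Lukac \cite{Lukac}, on whose work the calculation of the eigenvalues of $\psi_n(X)$ in \cite{Hopf} depends. The bubble slides of Brundan, Savage and Webster \cite{BSW} are relations of a similar kind for other generators of $\CC$, and a further result, \cite[theorem 3.6]{Morton}, is needed to pass from those generators to $h_k$.

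Here I work in the Hecke algebras throughout. From \cite{Morton} I keep the plan of adding one string at a time and taking logarithms, and the device of a wiring. What changes is the step from $n-1$ to $n$ strings. It now follows from one observation, equation (\ref{Free}): certain crossings next to a symmetriser can be switched at no cost. No result of \cite{Morton} is assumed.

Section 1 fixes the notation. Section 2 states the theorem and reduces it to a linear recurrence. Section 3 contains the crossing switches, and section 4 turns them into the recurrence.

\section{Tangles, symmetrisers and the annulus.}

Coefficients lie in the ring $\Lambda$ obtained from ${\bf Z}[v^{\pm1},s^{\pm1}]$ by inverting $s^k-s^{-k}$ for all $k\ge1$. Oriented diagrams are taken up to Reidemeister moves II and III and the framed Homfly relations. Thus a positive crossing minus a negative crossing is $z=s-s^{-1}$ times their smoothing, and a positive curl can be removed at the cost of a factor $v^{-1}$.

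The $n$-tangles form the Hecke algebra $H_n$, generated by the elementary braids $\sigma_1,\ldots,\sigma_{n-1}$, which satisfy
\[\sigma_i-s=\sigma_i^{-1}-s^{-1},\qquad\mbox{or equivalently}\qquad(\sigma_i+s^{-1})(\sigma_i-s)=0.\]
Adding a straight string on the right gives the inclusion $H_n\subset H_{n+1}$. Adding one on the left gives a homomorphism $S\mapsto S'$ from $H_n$ to $H_{n+1}$, with $\sigma_i'=\sigma_{i+1}$. The {\em Murphy operators} are taken in their braid form
\[T(1)=1,\qquad T(j)=\sigma_{j-1}\cdots\sigma_1\,\sigma_1\cdots\sigma_{j-1}.\]
Since its last string encircles all the others, $T(j)$ commutes with $H_{j-1}$.

Let $\varphi_s:H_k\to\Lambda$ be the homomorphism which sends every $\sigma_i$ to $s$. Let $\omega_\pi$ be the positive permutation braid of $\pi\in S_k$, with $l(\pi)$ crossings. The {\em symmetriser} $h_k\in H_k$ is the multiple of $\sum_\pi s^{l(\pi)}\omega_\pi$ for which $\varphi_s(h_k)=1$. In particular $h_0=1$ and $h_1=1$. The following standard property, for which see \cite{AistonMorton}, is all that will be used about it.

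\begin{lemma}\label{Absorb}
For $S\in H_k$ we have $Sh_k=h_kS=\varphi_s(S)h_k$. If $F\in H_k$ satisfies $F\sigma_i=sF$ for all $i<k$, then $Fh_k=F$.
\end{lemma}

\begin{proof}
The positive permutation braids fall into pairs $\omega,\ \omega\sigma_i$, so $1+s\sigma_i$ is a right factor of $h_k$. Similarly it is a left factor. As $(1+s\sigma_i)(\sigma_i-s)=0$, the first statement follows. For the second, $Fh_k=\varphi_s(h_k)F=F$.
\end{proof}

Diagrams in the annulus form a commutative algebra $\CC$, with the product given by nesting annuli. Every $S\in H_k$ has a closure $\hat S\in\CC$.

\begin{Def}
Put $H(t)=\sum_{k\ge0}\hat h_kt^k$. The {\em power sums} $P_m\in\CC$ are given by $\ln H(t)=\sum_{m\ge1}P_mt^m/m$, that is,
\[\sum_{m\ge1}P_mt^m=H(t)^{-1}\,t\frac{d}{dt}H(t).\]
\end{Def}

Finally, draw an untwisted circle around the $n$ strings of the identity braid, linking each of them positively. Placing $X\in\CC$ along the circle gives $\psi_n(X)\in H_n$. Two nested circles can be moved apart along the strings, and a circle can be moved past any $n$-tangle. So $\psi_n$ is an algebra homomorphism from $\CC$ to the centre of $H_n$. When $n=0$ its values are scalars.

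\section{Power sums of the Murphy operators.}

The result to be proved is theorem 3.9 of \cite{Morton}.

\begin{theorem}\label{Power} {\rm (Morton)}. For all $n\ge0$ and $m\ge1$,
\[\psi_n(P_m)-\psi_0(P_m)=(s^m-s^{-m})v^{-m}\sum_{j=1}^nT(j)^m.\]
\end{theorem}

It is a formal consequence of the following recurrence. In \cite{Morton} the recurrence is implicit in the two equations mentioned in the introduction. I prove it directly in section \ref{Wiring}.

\begin{theorem}\label{Step} Let $n\ge1$ and write $a=v^{-1}T(n)$. For every $k\ge1$,
\[\psi_n(\hat h_k)-\psi_{n-1}(\hat h_k)=a\left(s\,\psi_n(\hat h_{k-1})-s^{-1}\psi_{n-1}(\hat h_{k-1})\right).\]
\end{theorem}

\begin{proof}[of theorem \ref{Power}]
For $n\ge1$, theorem \ref{Step} says that
\[(1-sat)\,\psi_n(H(t))=(1-s^{-1}at)\,\psi_{n-1}(H(t)).\]
All the coefficients here commute, because $\psi_n(\CC)$ is central in $H_n$, $\psi_{n-1}(\CC)$ is central in $H_{n-1}$, and $a$ commutes with $H_{n-1}$. Logarithmic differentiation therefore gives
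\[\psi_n(P_m)-s^ma^m=\psi_{n-1}(P_m)-s^{-m}a^m.\]
The theorem follows by induction on $n$.
\end{proof}

\section{Switching crossings next to a symmetriser.}

In each of the $(k+1)$-braids
\[x_k=\sigma_k\cdots\sigma_1,\qquad y_k=\sigma_k^{-1}\cdots\sigma_1^{-1}\]
one string crosses a bundle of $k$ strings, passing over it in one braid and under it in the other. Take $x_0=y_0=1$. A tangle can be slid along the bundle, so that
\begin{equation}\label{Slide}
Sx_k=x_kS',\qquad Sy_k=y_kS'\qquad\mbox{for }S\in H_k.
\end{equation}

\begin{lemma}\label{Switch}
For $k\ge1$ put $g_k=sx_{k-1}-s^{-1}y_{k-1}\in H_k$. Then
\[{\rm(a)}\quad h_k(x_k-y_k)=h_kg_k',\qquad\qquad{\rm(b)}\quad g_kh_k=h_{k-1}g_k.\]
\end{lemma}

\begin{proof}
Write $u=\sigma_1-s=\sigma_1^{-1}-s^{-1}$, $x=\sigma_k\cdots\sigma_2$ and $y=\sigma_k^{-1}\cdots\sigma_2^{-1}$. Both parts come from the equation
\begin{equation}\label{Free}
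h_k(x-y)u=0.
\end{equation}
To see it, switch the crossings of $x$ one at a time to reach $y$. This gives
\[x-y=z\sum_{i=2}^k(\sigma_{i-1}^{-1}\cdots\sigma_2^{-1})(\sigma_k\cdots\sigma_{i+1}).\]
In each term the first bracket is absorbed by $h_k$ and the second commutes with $u$. The term then vanishes, since $h_ku=0$ for $k\ge2$. For $k=1$ the sum is empty.

(a) We have $x_k=x(u+s)$ and $y_k=y(u+s^{-1})$, so $x_k-y_k=(x-y)u+g_k'$. Now multiply by $h_k$.

(b) The case $k=1$ is trivial, so consider $F=h_kg_{k+1}$ with $k\ge1$. By (\ref{Slide}) we have $F=g_{k+1}h_k'$, and hence $F\sigma_i=sF$ for $2\le i\le k$. The same holds for $i=1$, since the quadratic relation gives $s\sigma_1u=s^{-1}\sigma_1^{-1}u=-u$, and so $Fu=-h_k(x-y)u=0$. Lemma \ref{Absorb} now shows that $F=Fh_{k+1}=g_{k+1}h_{k+1}$.
\end{proof}

\begin{remark}
Part (b) is not new in itself. Multiplying it on the right by $y_{k-1}^{-1}$ gives the known expression for $h_k$ in terms of $h_{k-1}$ and $T(k)$; see \cite[proposition 4.17]{Isaev}. Part (a) takes over the role of the commutator formula which is derived from the mirror map in \cite{Morton} and \cite{Lukac}. The saving comes from reading both parts off the one equation (\ref{Free}).
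\end{remark}

\section{Opening the loop.}\label{Wiring}

Fix $n\ge1$. For $S\in H_k$ the diagram $\psi_n(\hat S)$ contains a bundle of $k$ strings which crosses string $n$ in two places. Cutting out one of these places leaves a wiring, into which any $(k+1)$-tangle can be inserted. It is the counterpart in $H_n$ of Morton's wiring into $\CA$, and I now write it out in braids.

Let $B_{n,k}$ be the braid in which the last $k$ strings go together once around the first $n$. It is the $2$-braid $\sigma_1^2$ with its strings replaced by $n$ and $k$ parallel copies, so that $B_{n-1,1}=T(n)$. Let $\cl_k:H_{n+k}\to H_n$ be the map which closes the last $k$ strings on the right.

In any product with a braid $B_{\cdot,\cdot}$ below, elements of $H_{k+1}$ are placed on strings $n,\ldots,n+k$. Thus $S\in H_k$ commutes with $B_{n-1,k}$, while $S'$ lies on the strings to be closed, and $\psi_n(\hat S)=\cl_k(B_{n,k}S')$.

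\begin{Def}
The linear map $W_k:H_{k+1}\to H_n$ is given by
\[W_k(U)=\cl_k(y_k^{-1}B_{n-1,k}\,U).\]
\end{Def}

\begin{lemma}\label{Wire} For $S\in H_k$ and $U\in H_{k+1}$,
\begin{enumerate}
\item[\rm(i)] $W_k(Sx_k)=\psi_n(\hat S)$ and $W_k(Sy_k)=\psi_{n-1}(\hat S)$,
\item[\rm(ii)] $W_k(US')=W_k(SU)$,
\item[\rm(iii)] $W_k(S)=a\,W_{k-1}(S)$ when $k\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each part is an isotopy, apart from the removal of one curl in (iii).

(i) To go around $n$ strings, the bundle crosses string $n$, goes around the other $n-1$, and crosses back. That is, $B_{n,k}=y_k^{-1}B_{n-1,k}x_k$, which with (\ref{Slide}) gives the first equation. In $y_k^{-1}B_{n-1,k}Sy_k$ string $n$ passes on the same side of the bundle both times. After closing, it pulls clear by Reidemeister II moves, which gives the second.

(ii) Move $S'$ around the closed strings and use $S'y_k^{-1}B_{n-1,k}=y_k^{-1}B_{n-1,k}S$.

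(iii) The only crossing in $y_k^{-1}B_{n-1,k}S$ which involves the last position is the final letter of $y_k^{-1}=y_{k-1}^{-1}\sigma_k$. On closing it becomes a positive curl, so
\[W_k(S)=v^{-1}\cl_{k-1}(y_{k-1}^{-1}B_{n-1,k}S).\]
Now let one string of the bundle make its circuit ahead of the others:
\[y_{k-1}^{-1}B_{n-1,k}=T(n)\,y_{k-1}^{-1}B_{n-1,k-1}.\]
This is the $3$-braid relation $\sigma_2\cdot\sigma_1\sigma_2^2\sigma_1=\sigma_1^2\cdot\sigma_2\cdot\sigma_1^2$, with the strings replaced by $n-1$, $1$ and $k-1$ parallel copies. Hence $W_k(S)=v^{-1}T(n)W_{k-1}(S)$.
\end{proof}

\begin{proof}[of theorem \ref{Step}]
By lemmas \ref{Switch} and \ref{Wire},
\begin{align*}
\psi_n(\hat h_k)-\psi_{n-1}(\hat h_k)&=W_k\bigl(h_k(x_k-y_k)\bigr)&&\mbox{by (i)}\\
&=W_k(h_kg_k')&&\mbox{by (a)}\\
&=W_k(g_kh_k)&&\mbox{by (ii)}\\
&=a\,W_{k-1}(h_{k-1}g_k)&&\mbox{by (b) and (iii)}\\
&=a\left(s\,\psi_n(\hat h_{k-1})-s^{-1}\psi_{n-1}(\hat h_{k-1})\right)&&\mbox{by (i).}
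\end{align*}
\end{proof}

\begin{remark}
This calculation uses nothing about $W_k$ beyond lemma \ref{Wire}. In the notation of \cite{Morton}, the wirings into $\CA$ have the same three properties, with $l(\cdot,e)$ and $r(e,\cdot)$ in place of $\psi_n$ and $\psi_{n-1}$. The images of these two maps are central, since they consist of curves lying wholly under or wholly over the rest of the diagram. So the same lines also prove the relation $[P_m,e]=(s^m-s^{-m})a^m$ in $\CA$, which is \cite[theorem 4.2]{Morton}.
\end{remark}

\medskip

\end{document}
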